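\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cS}{\mathcal S}\newcommand{\FS}{\mathcal F}\newcommand{\sT}{\mathscr T}
\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\Ffin}{\mathcal F_{\mathsf{fin}}(\mathscr T)}
\newcommand{\dG}{\mathsf d\Gamma}\newcommand{\ad}{a^\dagger}
\newcommand{\e}{\mathrm e}\newcommand{\ph}{\varphi}\newcommand{\eps}{\varepsilon}
\newcommand{\ran}{\operatorname{ran}}\newcommand{\chr}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}\newcommand{\ket}[1]{|#1\rangle}

\title{Wave Function Renormalization for Non-Normal Spin-Boson Interactions}
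\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the wave function renormalization of the spin-boson model, due to Falconi, Hinrichs and Valent\'in Mart\'in, from normal to arbitrary interaction matrices. The renormalized Hamiltonian is computed from the Jordan structure of the interaction, and we give necessary and sufficient conditions for strong and for norm resolvent convergence. For the Weisskopf--Wigner form factor, convergence holds in norm for every matrix. For general form factors it can fail, already for a nilpotent $5\times5$ matrix. For arbitrary bounded interactions we obtain a self-adjoint Hamiltonian along subnets.
\end{abstract}

\maketitle

\section{Introduction}

If a quantum field is coupled in a sufficiently singular way, additive counterterms do not suffice to define its dynamics, and the Hilbert space must be renormalized as well. In Hamiltonian form this idea goes back to Glimm \cite{Gl} and to Ginibre and Velo \cite{GV}. One of the simplest systems that require it, without being exactly solvable, is the spin-boson (SB) model. With the self-energy subtracted, its Hamiltonian is
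\begin{equation}\label{eq:H}
H(v)=A+\dG(\omega)+B\ad(v)+B^*a(v)+\|v/\sqrt\omega\|^2B^*B
\end{equation}
on $\cS\otimes\FS(\fh)$, where $A=A^*$ and $B$ are bounded operators on the spin space $\cS$. This paper concerns the case where $g=-v/\omega$ does not belong to the one-boson space $\fh$.

\subsection*{Singular spin-boson interactions: an overview of earlier work}

For $g\in\fh$ the cutoff can be removed in Fock space. After work of Lonigro \cite{Lo}, this was shown for normal and $2$-nilpotent $B$ in \cite{HLV}, and for all matrices and massive fields in \cite{ALLV}; see also \cite{CMNP}. For $g\notin\fh$, Dam and M\o ller \cite{DM} found that an ultraviolet singularity decouples the standard model ($A=\sigma_z$, $B=\sigma_x$), and further models with this behavior are given in \cite{ALLV}. A related strong coupling limit, with one mode and a scalar counterterm, is studied in \cite{HHL}.

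Building on \cite{FH,FHV0}, Falconi, Hinrichs and Valent\'in Mart\'in \cite{FHV} treat every distribution $v$ by means of the non-unitary dressing $\e^{B\ad(g)}$. Their main result on the SB model \cite[Thm.~3.18]{FHV} constructs a self-adjoint renormalized Hamiltonian and asserts generalized strong resolvent convergence. It assumes that $B$ is normal and that $A$ is decomposable with respect to the spectral measure of $B$. Norm convergence is obtained there only for $g\in\fh$. Normality rules out the rotating wave approximation $B=\sigma_-$, and the authors conjecture that the scheme extends to nilpotent, and probably to general bounded, $B$.

\subsection*{Renormalization without normality}

We settle this question for matrices. The answer depends on two integers. Let $m$ be the size of the largest Jordan block of $B$. Let $m'$ be the largest size of a block that is strictly smaller than another block with the same eigenvalue, with $m'=0$ if there is none. The regularization enters through explicit numbers $\rho_0,\rho_1,\dots$ (Definition~\ref{def:rho}).

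\begin{itemize}
\item For every matrix $B$ and every distribution $g\notin\fh$, the renormalized inner products and quadratic forms converge. The limit is an explicit self-adjoint operator, in which $B$ is replaced by a normal matrix (Proposition~\ref{prop:forms}).
\item Strong resolvent convergence to this operator holds for all $A$ \emph{if and only if} $\rho_{m'}\to0$. When the ultraviolet singularity dominates, norm resolvent convergence holds \emph{if and only if} $\rho_m\to0$ (Theorem~\ref{thm:main}). The first criterion also shows that \cite[Thm.~3.18]{FHV} needs a further hypothesis for purely infrared singularities (Remark~\ref{rem:range}).
\item For $v=\omega^{(\gamma-1)/2}$ on $\mathbb R^3$, with any $\gamma\ge0$ and any boson mass, we find the limit for every matrix $B$ (Corollary~\ref{cor:power}). Norm convergence to the operator above holds exactly when $(m-1)\gamma<1$, hence always in the Weisskopf--Wigner case $\gamma=0$. Otherwise the source binds arbitrarily many bosons.
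\item As a statement on resolvent convergence, the conjecture is false, even for nilpotent matrices (Proposition~\ref{prop:counter}). For quadratic forms it is true for \emph{all} bounded $A$ and $B$, provided one passes to subnets (Theorem~\ref{thm:bounded}). For massive fields the same theorem replaces decomposability by a necessary and sufficient condition.
\end{itemize}

The dressing and the renormalized inner product are taken from \cite{FHV}. The representation of \eqref{eq:H} as a square, and its zero modes, are used in \cite{ALLV}. The new ingredients are a normalization adapted to Jordan chains and a two-sided estimate on the energy needed to bind $k$ bosons to the source (Appendix~\ref{app}). We do not classify resolvent limits for all bounded $B$ in infinite dimension, nor for irregular form factors with some $\rho_k$ of order one.

\subsection*{Notation}
\begin{itemize}
\item Inner products are linear in the second argument. We write $\FS=\FS(\fh)$, $\Omega$ for the vacuum, $a_p$ for the pointwise annihilation operator, and $W(f)=\e^{\ad(f)-a(f)}$. We put $\Pi_L=\chr_{[0,L]}(\dG(\omega))$.
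\item $\vee$ is the symmetric product on $\FS$, normalized by $f\vee\Xi=\ad(f)\Xi$. The $a_p$ are derivations for it. $\Ffin$ is the algebra generated by $\Omega$ and $\sT$.
\item Limits are taken along the regularization index $\alpha$, and estimates are meant for large $\alpha$. Constants $C$ do not depend on $\alpha$. A term $o(1)\|\Psi\|$ is uniform in $\Psi$.
\end{itemize}

\section{Wave Function Renormalization for Arbitrary Interaction Matrices}\label{sec:matrix}

\subsection{The SB model in the Fock representation}\label{sec:fock}

The setting is that of \cite{FHV}. We let $\fh=L^2(M,\mathrm dp)$ with $M$ $\sigma$-finite, and $\omega>0$ is a multiplication operator. The test function space $\sT\subset\fh$ is a core for $\omega$, which maps it homeomorphically onto itself. We fix $v\in\sT'$ with $g=-v/\omega\notin\fh$. A \emph{mollification} is a net $g_\alpha\in\mathscr D(\omega)$ that converges to $g$ pointwise on $\sT$. Necessarily $\|g_\alpha\|\to\infty$. Put
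\[
v_\alpha=-\omega g_\alpha,\qquad H_\alpha=H(v_\alpha),\qquad c=\|A\|+1,\qquad R_\alpha=(H_\alpha+c)^{-1}.
\]
For $\lambda\in\mathbb C$ let $B_\lambda=B-\lambda$ and $W_\lambda=W(\lambda g_\alpha)$. Suppressing $\lambda$ and $\alpha$, we define on the form domain of $\dG(\omega)$
\begin{gather*}
b_p=a_p-g_\alpha(p)B_\lambda,\qquad b(f)=a(f)-\ip{f,g_\alpha}B_\lambda,\\
K(\Psi,\Psi')=\int\omega(p)\ip{b_p\Psi,b_p\Psi'}\,\mathrm dp,\qquad K(\Psi)=K(\Psi,\Psi),\qquad \|\Psi\|_+^2=K(\Psi)+\|\Psi\|^2.
\end{gather*}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:b}
\|b(f)\Psi\|\le\int|f(p)|\,\|b_p\Psi\|\,\mathrm dp\le\|\omega^{-1/2}f\|\,K(\Psi)^{1/2}.
\end{equation}
Expanding the square shows that $W_\lambda^*(H_\alpha+c)W_\lambda$ has the form $K+A+c$, which lies between $\|\cdot\|_+^2$ and $2c\|\cdot\|_+^2$. Testing with $\Psi=X_\alpha-W_\lambda^*R_\alpha W_\lambda\Theta_\alpha$ therefore gives
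\begin{equation}\label{eq:weak}
K(\Psi,X_\alpha)+\ip{\Psi,(A+c)X_\alpha}=\ip{\Psi,\Theta_\alpha}+o(1)\|\Psi\|_+
\quad\Longrightarrow\quad R_\alpha W_\lambda\Theta_\alpha-W_\lambda X_\alpha\to0 .
\end{equation}
A bounded net $\Theta_\alpha$ is called \emph{negligible} if $\ip{\Psi,\Theta_\alpha}=o(1)\|\Psi\|_+$. This is equivalent to $R_\alpha W_\lambda\Theta_\alpha\to0$.

We shall single out one boson mode, in one of two ways.

\begin{defn}[The two schemes]
In \emph{scheme (I)} the mollification is arbitrary, $\fk=\fh$ and $h=g_\alpha$. In \emph{scheme (II)} we put $\fk=\chr_{\{\omega>1\}}\fh$ and $h=\chr_{\{\omega>1\}}g_\alpha$, and assume that the ultraviolet singularity dominates:
\begin{equation}\label{eq:UV}
\|h\|\to\infty,\qquad \|\omega^{1/2}\chr_{\{\omega\le L\}}g_\alpha\|=o(\|h\|)\quad\text{for every }L.
\end{equation}
In both cases $t=\|h\|^2$, $e=h/\sqrt t$ and $\ket n=e^{\otimes n}$. Further, $Q$ is the projection onto $e^\perp$, and $N$ counts the bosons in $\fk$.
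\end{defn}

Scheme (II) admits massless fields with $g$ singular in the infrared. If $\omega>1$, it is a special case of scheme (I). In both schemes $e\to0$ weakly and $\|\omega^{1/2}(g_\alpha-h)\|=o(\sqrt t)$. In scheme (II), moreover, $\|\omega^{-1/2}e\|\to0$.

\subsection{Renormalization I: the Hilbert space}

For the rest of \S\ref{sec:matrix}, $\dim\cS<\infty$ and $\lambda$ runs through the eigenvalues of $B$.

\begin{defn}[Renormalized spin space]\label{def:spin}
For $n\ge0$ let $P_{\lambda,n}$ be the orthogonal projection onto
\[
E_{\lambda,n}=\ker B_\lambda\cap\ran B_\lambda^n .
\]
For $r\in\{1,2,\dots,\infty\}$ define, as external orthogonal sums,
\[
\cS_r=\bigoplus_\lambda\bigoplus_{n\ge0}E_{\lambda,\min(n,r)},\qquad
A_r=\bigoplus_{\lambda,n}P_{\lambda,\min(n,r)}AP_{\lambda,\min(n,r)},\qquad
\hat H_r=A_r\otimes1+1\otimes\dG(\omega).
\]
Let $B_\infty$ be the normal matrix on $\cS_\infty$ that equals $\lambda$ on the summand $(\lambda,n)$.
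\end{defn}

The space $E_{\lambda,n}$ is spanned by the eigenvectors of the Jordan blocks at $\lambda$ of size greater than $n$. Hence $\dim\cS_\infty=\dim\cS$. The index $n$ counts bosons bound to the source in the mode $e$. Accordingly, we define $J_\alpha:\bigoplus_{\lambda,n}\cS\otimes\FS\to\cS\otimes\FS$ on the summand $(\lambda,n)$ by
\[
J_\alpha(\ph\otimes\Xi)=\chr_{\{n\le\sqrt t\}}\;\ph\otimes W_\lambda\bigl(\ket n\vee\Gamma(Q)\Xi\bigr).
\]
This map commutes with $A$. Its restrictions to $\cS_r\otimes\FS$ are denoted by the same symbol.

\begin{lem}\label{lem:J}
We have $\|J_\alpha^*J_\alpha-\chr_{\{n\le\sqrt t\}}\Gamma(Q)\|\to0$. In particular, $J_\alpha^*J_\alpha\to1$ strongly.
\end{lem}
\begin{proof}
Factorize $\FS=\FS(\mathbb Ce)\otimes\FS(e^\perp)$. The part of $J_\alpha^*J_\alpha$ diagonal in $\lambda$ is exactly $\chr_{\{n\le\sqrt t\}}\Gamma(Q)$. For $\lambda\ne\lambda'$ the corresponding block has norm at most $\|\pi W(we)\pi\|$, where $w=(\lambda'-\lambda)\sqrt t$ and $\pi$ projects onto $n\le\sqrt t$ in $\FS(\mathbb Ce)$. Since $[a(e),W(we)]=wW(we)$, this is at most $2(\sqrt t+1)^{1/2}/|w|\to0$. Finally, $\Gamma(Q)\to1$ strongly because $e\to0$ weakly.
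\end{proof}

For $\ph\in E_{\lambda,n}$ choose $\tilde\ph$, linearly in $\ph$, with $B_\lambda^n\tilde\ph=\ph$. Then
\begin{equation}\label{eq:X}
X_\alpha=\sqrt{n!}\,t^{-n/2}\,\e^{B_\lambda\ad(h)}\,\tilde\ph\otimes\Omega=\ph\otimes\ket n+O(t^{-1/2}).
\end{equation}
We have $b_pX_\alpha=(h-g_\alpha)(p)B_\lambda X_\alpha$ and $B_\lambda X_\alpha=O(t^{-1/2})$, so $K(X_\alpha)\to0$.

In scheme (I), define $Y_t:\cS_\infty\to\cS$ and the dressing $T_\alpha$ by
\[
Y_t\ph=\sqrt{n!}\,t^{-n/2}\,\e^{-t|\lambda|^2/2-t\bar\lambda B_\lambda}\tilde\ph\quad\text{on the summand }(\lambda,n),\qquad
T_\alpha=\e^{B\ad(g_\alpha)}\,Y_t .
\]
The vectors $\tilde\ph$ fill a complement of $\ker B_\lambda^n$ in $\ker B_\lambda^{n+1}$, so $Y_t$ is bijective. For normal $B$ it is the factor $\e^{-tB^*B/2}$ of \cite{FHV}.

\begin{prop}\label{prop:forms}
Let $U=\e^{B_\infty^*a(g)}$. For every mollification and all $\Phi,\Phi'\in\cS_\infty\otimes\Ffin$,
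\begin{equation}\label{eq:forms}
\ip{T_\alpha\Phi,T_\alpha\Phi'}\to\ip{U\Phi,U\Phi'},\qquad
\ip{T_\alpha\Phi,H_\alpha T_\alpha\Phi'}\to\ip{U\Phi,(A_\infty+\dG(\omega))U\Phi'}.
\end{equation}
\end{prop}
\begin{proof}
We have $W_\lambda=\e^{-t|\lambda|^2/2}\e^{\lambda\ad(g_\alpha)}\e^{-\bar\lambda a(g_\alpha)}$, and the last factor is multiplicative for $\vee$. Hence
\[
T_\alpha(\ph\otimes\Xi)=W_\lambda\bigl(X_\alpha\vee\e^{\bar\lambda a(g_\alpha)}\Xi\bigr)=J_\alpha U(\ph\otimes\Xi)+o(1).
\]
Lemma~\ref{lem:J} now gives the first limit and the contribution of $A$ to the second. Next write $\omega(p)^{1/2}a_p\Phi=\sum_ju_j(p)\Phi_j$, a finite sum with orthonormal $u_j$ and $\Phi_j\in\cS_\infty\otimes\Ffin$. Since $(a_p-g_\alpha(p)B)T_\alpha=T_\alpha a_p$ and $U$ commutes with $a_p$,
\[
\ip{T_\alpha\Phi,(H_\alpha-A)T_\alpha\Phi}=\sum_j\|T_\alpha\Phi_j\|^2\to\sum_j\|U\Phi_j\|^2=\ip{U\Phi,\dG(\omega)U\Phi}.
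\]
Polarization completes the proof.
\end{proof}

Thus the renormalized Hilbert space is the one that \cite{FHV} attaches to the normal matrix $B_\infty$. As $U$ is a bijection of $\cS_\infty\otimes\Ffin$, the renormalized Hamiltonian $U^{-1}\hat H_\infty U$ is essentially self-adjoint on this domain. We work with its dressed version $\hat H_\infty$.

\subsection*{Generalized resolvent convergence}

Let $\hat H\ge-\|A\|$ be self-adjoint on $\cS_r\otimes\FS$ and $R=(\hat H+c)^{-1}$. We say that $H_\alpha\to\hat H$ \emph{strongly} if $R_\alpha J_\alpha-J_\alpha R\to0$ strongly, and \emph{in norm} if $\|R_\alpha-J_\alpha RJ_\alpha^*\|\to0$. The necessity statements below refer to these identifications.

Our convergence results imply generalized resolvent convergence as defined in \cite{We,FHV}. Indeed, put $J=J_\alpha/\|J_\alpha\|$, take an orthonormal family $(\delta_\alpha)$, and define isometries into a common space by
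\[
\imath_\alpha\Psi=\bigl(J^*\Psi,\ \delta_\alpha\otimes(1-JJ^*)^{1/2}\Psi\bigr),\qquad\imath_\infty\Phi=(\Phi,0).
\]
Then $\imath_\alpha^*\to0$ strongly on the second summand, and $\|\imath_\alpha J\Phi-\imath_\infty\Phi\|^2=\ip{\Phi,(1-J^*J)\Phi}\to0$. In scheme (II) with $r=\infty$ the last limit is uniform on sets bounded in the form norm, because
\begin{equation}\label{eq:Q}
\|(1-\Gamma(Q))\Xi\|\le\|a(e)\Xi\|\le\|\omega^{-1/2}e\|\,\|\dG(\omega)^{1/2}\Xi\|.
\end{equation}

\subsection{Renormalization II: the Hamiltonian}

Convergence of forms does not detect states of bounded energy outside the renormalized space. The following numbers decide whether there are any.

\begin{defn}\label{def:rho}
Let $\omega^*:(0,t)\to(0,\infty)$ be the non-increasing function whose distribution under Lebesgue measure is the spectral measure of $\omega$ in the vector $h$. Put $\Sigma(\tau)=\int_\tau^t\omega^*$, and
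\[
\rho_0=\Bigl\langle h,\frac{\omega}{1+\omega}h\Bigr\rangle^{-1},\qquad
\rho_1=\Bigl\langle e,\frac1{1+\omega}e\Bigr\rangle,\qquad
\rho_k=\rho_1+t^k\int_0^{t/2}\frac{\mathrm d\tau}{(1+\tau)^k\,\Sigma(\tau)}\quad(k\ge2).
\]
\end{defn}

Since $\rho_0^{-1}=t(1-\rho_1)$, and $\rho_1\le\rho_2\le\dots$ for $t\ge2$, the condition $\rho_k\to0$ implies $\rho_j\to0$ for $j\le k$. In scheme (II) we always have $\rho_1\to0$ and $\rho_0\le2/t$.

By an \emph{approximant} of $\ph\otimes\ket n$ we mean a net $X_\alpha\in\cS\otimes\FS(\fk)$ in the form domain, with at most $n$ bosons, such that $X_\alpha-\ph\otimes\ket n\to0$. An example is \eqref{eq:X}. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lem}\label{lem:lower}
We have $\|(N+1)^{-1/2}B_\lambda\Psi\|\le\rho_0^{1/2}\|\Psi\|_+$. If $k\ge1$, $t\ge4$ and $\rho_1\le\frac12$, then
\[
\bigl\|(N+1)^{-k/2}\bigl(a(e)^k-t^{k/2}B_\lambda^k\bigr)\Psi\bigr\|\le C\rho_k^{1/2}\|\Psi\|_+ .
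\]
\end{lem}

\begin{lem}\label{lem:upper}
Let $n\ge k\ge2$, $\rho_1\to0$ and $\liminf\rho_k>0$. For every $\ph\in E_{\lambda,k-1}$ there is an approximant of $\ph\otimes\ket n$ with $K(X_\alpha)\le C/\rho_k+o(1)$.
\end{lem}

In scheme (I), call a net $\Xi$ in $\FS$ \emph{admissible} if it is a fixed vector of $\Ffin$. In scheme (II), call it admissible if it is bounded and lies in $\ran\Pi_L$ for a fixed $L$. In both cases $N$ is bounded on $\Xi$, so $X\mapsto X\vee\Xi$ is uniformly bounded on vectors of $\FS(\fk)$ with at most $n$ bosons. Moreover $\dG(\omega)\Xi$ is admissible and $(1-\Gamma(Q))\Xi\to0$. If $\rho_0\to0$, then also
\begin{equation}\label{eq:av}
\rho_0^{1/2}\|a(v_\alpha)\Xi\|\to0 .
\end{equation}
In scheme (II) this follows from $\|a(v_\alpha)\Pi_L\|\le\sqrt L\,\|\omega^{1/2}\chr_{\{\omega\le L\}}g_\alpha\|$ and \eqref{eq:UV}.

\begin{lem}\label{lem:negl}
Let $0\le j\le n$, $\rho_j\to0$ and $\chi\perp E_{\lambda,j}$. Then $\chi\otimes(\ket n\vee\Xi)$ is negligible for every admissible $\Xi$.
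\end{lem}
\begin{proof}
Write $\chi=B_\lambda^*\chi_1+\chi_2$ with $B_\lambda^{*j}\chi_2=0$. The first bound of Lemma~\ref{lem:lower} handles $B_\lambda^*\chi_1$. If $j=0$, then $\chi_2=0$. Otherwise $\chi_2\otimes(\ket n\vee\Xi)$ is a fixed multiple of
\[
\bigl(\ad(e)^j-t^{j/2}B_\lambda^{*j}\bigr)\bigl(\chi_2\otimes(\ket{n-j}\vee\Xi)\bigr),
\]
and the second bound applies.
\end{proof}

\begin{lem}\label{lem:inter}
Let $0\le j\le n$, $\rho_j\to0$ and $\ph\in E_{\lambda,j}$. Suppose that $\ph\otimes\ket n$ has an approximant with $K(X_\alpha)\to0$. Then, on the summand $(\lambda,n)$ and for every admissible $\Xi$,
\[
R_\alpha J_\alpha\bigl(P_{\lambda,j}A+\dG(\omega)+c\bigr)(\ph\otimes\Xi)-J_\alpha(\ph\otimes\Xi)\to0 .
\]
\end{lem}
\begin{proof}
For any approximant, the Leibniz rule $b_p(X_\alpha\vee\Xi)=X_\alpha\vee a_p\Xi+(b_pX_\alpha)\vee\Xi$ yields
\begin{equation}\label{eq:leibniz}
K(\Psi,X_\alpha\vee\Xi)=\ip{\Psi,X_\alpha\vee\dG(\omega)\Xi}+\ip{B_\lambda\Psi,X_\alpha\vee a(v_\alpha)\Xi}+\int\omega(p)\ip{b_p\Psi,(b_pX_\alpha)\vee\Xi}\,\mathrm dp .
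\end{equation}
The second term is $o(1)\|\Psi\|_+$ by Lemma~\ref{lem:lower} and \eqref{eq:av}. So is the third if $K(X_\alpha)\to0$. In the first term, and in $\ip{\Psi,(A+c)X_\alpha\vee\Xi}$, we may replace $X_\alpha$ by $\ph\otimes\ket n$. By Lemma~\ref{lem:negl} we may then replace $A\ph$ by $P_{\lambda,j}A\ph$. Now apply \eqref{eq:weak}.
\end{proof}

We can now remove the cutoff. Recall the block sizes $m$ and $m'$ from the introduction.

\begin{thm}[Renormalization for arbitrary matrices]\label{thm:main}
Let $B$ be any matrix that is not a multiple of the identity.
\begin{itemize}
\item[(i)] In either scheme, $H_\alpha\to\hat H_\infty$ strongly for every self-adjoint $A$ if and only if $\rho_{m'}\to0$.
\item[(ii)] In scheme (II), for each self-adjoint $A$, $H_\alpha\to\hat H_\infty$ in norm if and only if $\rho_m\to0$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{(i), sufficiency.} If $E_{\lambda,n}\ne0$, then $E_{\lambda,n}=E_{\lambda,j}$ with $j=\min(n,m')$, by the definition of $m'$. Apply Lemma~\ref{lem:inter} with the approximant \eqref{eq:X}. The fixed admissible vectors form a core for $\dG(\omega)$, so the claim follows.

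\emph{(i), necessity.} Put $n=m'$ and $E_{\lambda,-1}=\cS$. For a suitable $\lambda$ there are unit vectors $\ph\in E_{\lambda,n}$ and $\chi\in E_{\lambda,n-1}\ominus E_{\lambda,n}$. Let $A=|\ph\rangle\langle\chi|+|\chi\rangle\langle\ph|$. Then $A_\infty$ vanishes on the summand $(\lambda,n)$, so strong convergence gives $(cR_\alpha-1)W_\lambda X_\alpha\to0$ for the vectors \eqref{eq:X}. By \eqref{eq:weak}, also $(R_\alpha(A+c)-1)W_\lambda X_\alpha\to0$. Subtracting, we find that $A\ph\otimes\ket n=\chi\otimes\ket n$ is negligible.

Suppose $\rho_n\not\to0$. Along a subnet one of the following cases occurs, with some $\delta>0$. In each we find $\Psi$ with $\|\Psi\|_+$ bounded and $\ip{\Psi,\chi\otimes\ket n}\not\to0$, which is a contradiction.
\begin{itemize}
\item $n=0$ and $\rho_0\ge\delta$, so that we are in scheme (I). Take $\Psi=\e^{B_\lambda\ad(f)}\chi\otimes\Omega$ with $f=\omega(1+\omega)^{-1}g_\alpha$. Then $b_p\Psi=(f-g_\alpha)(p)B_\lambda\Psi$ and $\|f\|^2+\|\omega^{1/2}(f-g_\alpha)\|^2=1/\rho_0$. The overlap is $1$.
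\item $n\ge1$ and $\rho_1\ge\delta$. Take $\Psi=\chi\otimes((1+\omega)^{-1}e)^{\otimes n}$. Since $B_\lambda\chi=0$, we have $K(\Psi)\le n$. The overlap is $\rho_1^n$.
\item $n\ge2$, $\rho_1\to0$ and $\rho_n\ge\delta$. Take the approximant of $\chi\otimes\ket n$ from Lemma~\ref{lem:upper} with $k=n$.
\end{itemize}

\emph{(ii), necessity.} If $\rho_m\not\to0$, then $m\ge2$. Take $0\ne\ph\in E_{\lambda,m-1}$ and $\Theta=\ph\otimes W_\lambda\ket m$. By Lemma~\ref{lem:upper} along a subnet, $\ph\otimes\ket m$ is not negligible, so $R_\alpha\Theta\not\to0$. But $\cS_\infty$ has no summand with $n=m$, so $J_\alpha^*\Theta\to0$ in $\cS_\infty\otimes\FS$ by Lemma~\ref{lem:J}.

\emph{(ii), sufficiency.} Let $R=(\hat H_\infty+c)^{-1}$. Lemma~\ref{lem:inter} applies to all bounded nets in $\ran\Pi_L$, so for every $L$
\begin{equation}\label{eq:unif}
\|(R_\alpha J_\alpha-J_\alpha R)\Pi_L\|\to0 .
\end{equation}
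It is enough to show, with $C$ independent of $L$, that
\begin{equation}\label{eq:tight}
\limsup_\alpha\|(1-J_\alpha\Pi_LJ_\alpha^*)R_\alpha\|\le CL^{-1/2}.
\end{equation}
Indeed, up to errors $O(L^{-1/2})+o(1)$, the operator $R_\alpha$ then equals $R_\alpha J_\alpha\Pi_LJ_\alpha^*$, hence $J_\alpha R\Pi_LJ_\alpha^*$, hence $J_\alpha RJ_\alpha^*$.

Let $\|F_\alpha\|\le1$ and write $R_\alpha F_\alpha=\sum_\lambda W_\lambda\Psi_\lambda$ with $B_\lambda^m\Psi_\lambda=0$. The Riesz projections of $B$ commute with $b_p$, so $\|\Psi_\lambda\|_+\le C$. Fix $\lambda$ and write $\Psi=\Psi_\lambda$. Expand
\[
\Psi=\sum_n\ket n\vee\Phi_n,\qquad \Phi_n=\gamma_n\Psi,\qquad\gamma_n=\Gamma(Q)a(e)^n/\sqrt{n!},\qquad\|\gamma_n\|\le1 .
\]

We first discard the terms with $n\ge m$. For $f\in\fk\cap e^\perp$ we have $a(f)=b(f)$. As $\omega>1$ on $\fk$, the number $N'$ of bosons in $\fk\cap e^\perp$ satisfies $\ip{\Psi,N'\Psi}\le K(\Psi)\le C$. On the subspace where $n\ge m$ and $N'\le \nu$, the operator $(N+1)^{-m/2}a(e)^m$ is bounded below by $(1+\nu)^{-m/2}$. This operator commutes with $N'$, and its value on $\Psi$ tends to zero by Lemma~\ref{lem:lower}. Thus $\limsup\sum_{n\ge m}\|\Phi_n\|^2\le C/\nu$ for every $\nu$.

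Next we bound the energy of $\Phi_n$ for $n<m$. From $a(f)\Gamma(Q)=\Gamma(Q)a(Qf)$ we get
\begin{equation}\label{eq:pull}
a_p\Phi_n=\gamma_n\bigl(b_p-e(p)b(e)\bigr)\Psi+(g_\alpha-h)(p)B_\lambda\Phi_n .
\end{equation}
Here $b(e)\Psi\to0$ by \eqref{eq:b}, and $\sqrt tB_\lambda\Phi_n=\sqrt{n+1}\,\Phi_{n+1}-\gamma_nb(e)\Psi$ is bounded. Since $L(1-\Pi_L)\le\dG(\min(\omega,L))$,
\[
L\|(1-\Pi_L)\Phi_n\|^2\le\int\min(\omega(p),L)\|a_p\Phi_n\|^2\,\mathrm dp\le K(\Psi)+o(1).
\]

Finally, $\ip{\Phi_n,\chi\otimes\Xi}=\ip{\Psi,\chi\otimes(\ket n\vee\Gamma(Q)\Xi)}\to0$ for $\chi\perp E_{\lambda,n}$ and admissible $\Xi$, by Lemma~\ref{lem:negl}. This means $(1-P_{\lambda,n})\Pi_L\Phi_n\to0$.

Altogether, $R_\alpha F_\alpha$ lies within $CL^{-1/2}+o(1)$ of $J_\alpha\Phi$ for a bounded net $\Phi\in\cS_\infty\otimes\ran\Pi_L$. Since $\|(J_\alpha^*J_\alpha-1)\Pi_L\|\to0$ by Lemma~\ref{lem:J} and \eqref{eq:Q}, this proves \eqref{eq:tight}.
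\end{proof}

\begin{rem}\label{rem:range}
In scheme (I), $1/\rho_0=\|v_\alpha/\sqrt{\omega(1+\omega)}\|^2$.
\begin{itemize}
\item Suppose $m'=0$, which covers diagonalizable matrices and single Jordan blocks. Then strong convergence holds for every mollification of every distribution with $v/\sqrt{\omega(1+\omega)}\notin\fh$. For massive fields this is every $v$ with $g\notin\fh$.
\item No other matrix has this property. For $\omega=|p|$ on $\mathbb R^3$ and $v_\alpha=\chr_{\{1/\alpha\le|p|\le\alpha\}}|p|^{-1/2}$, scheme (I) gives $\rho_1\to\frac12$. This is one reason for introducing scheme (II).
\item For $v_\alpha=\chr_{\{1/\alpha\le|p|\le1\}}|p|^{-1/2}$ we have $g\notin\fh$ but $\rho_0\not\to0$. The proof then shows that convergence fails for $B=\sigma_x$, $A=\sigma_z$. For normal $B$, our $J_\alpha$ is strongly asymptotic to the identification used in \cite{FHV}. With that identification, the convergence statements of \cite[Thms.~3.18, 3.19]{FHV} therefore need the hypothesis $\rho_0\to0$. The proof there checks a lower bound along norm convergent nets, whereas resolvent convergence requires it along weakly convergent ones.
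\end{itemize}
\end{rem}

\subsection{Renormalization III: infinitely many bound bosons}

When $\rho_m\not\to0$, a limit may still exist on a larger space. For $r\ge1$ let $G_\lambda$ be the non-negative matrix on $E_{\lambda,r}$ given by
\[
\ip{\ph,G_\lambda\ph}=\min\bigl\{\|\xi\|^2:\ \ph-B_\lambda^r\xi\in\ran B_\lambda^{r+1}\bigr\}.
\]

\begin{thm}[Renormalization beyond the threshold]\label{thm:tower}
Let $1\le r<\infty$ and $\rho_r\to0$, in either scheme. Put $s=\ip{h,\omega h}$.
\begin{itemize}
\item[(i)] If $\rho_{r+1}\to\infty$, then $H_\alpha\to\hat H_r$ strongly.
\item[(ii)] If $s/t^{r+1}\to\kappa\in(0,\infty)$ and $t\|\omega h\|^2=O(s^2)$, then $H_\alpha$ converges strongly to
\begin{equation}\label{eq:kerr}
\hat H_r+\kappa\bigoplus_\lambda\bigoplus_{n>r}n(n-1)\cdots(n-r)\,G_\lambda .
\end{equation}
\end{itemize}
\end{thm}
\begin{proof}
It suffices to prove the conclusion of Lemma~\ref{lem:inter} on each summand, with the additional term in case (ii). For $n\le r$ use \eqref{eq:X} with $j=n$. Let $n\ge k:=r+1$ and $\ph\in E_{\lambda,r}$. In case (i), use Lemma~\ref{lem:upper} and $j=r$.

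In case (ii), write $\ph=B_\lambda^r\xi+B_\lambda^k\eta$ with $\|\xi\|$ minimal. Minimality gives $\xi=B_\lambda^{*r}\chi$ for some $\chi\in\ker B_\lambda^{*k}$, and then $G_\lambda\ph=P_{\lambda,r}\chi$. With $z=a(e)/\sqrt t$, take the approximant
\[
X_\alpha=\sum_{i=0}^{r}B_\lambda^{r-i}\xi\otimes z^i\ket n+\sum_{i=0}^{k}B_\lambda^{k-i}\eta\otimes z^i\ket n .
\]
Since $B_\lambda\ph=0$, we have $B_\lambda X_\alpha=O(t^{-1/2})$ and
\[
b_pX_\alpha=h(p)\bigl(\xi\otimes z^k\ket n+\eta\otimes z^{k+1}\ket n\bigr)+(h-g_\alpha)(p)B_\lambda X_\alpha .
\]
Let $f=\omega h/s$ and $y=a(f)$. Then $b(f)=y-B_\lambda$, $\|f\|=O(t^{-1/2})$ and $\|b(f)\Psi\|\le s^{-1/2}\|\Psi\|_+$. Up to $o(1)\|\Psi\|_+$, the last term of \eqref{eq:leibniz} is therefore
\[
st^{-k/2}\ip{B_\lambda^rb(f)\Psi,\Theta},\qquad\Theta=\chi\otimes\bigl(a(e)^k\ket n\vee\Xi\bigr).
\]
In the identity $y^k-B_\lambda^k=\sum_{i=0}^ry^iB_\lambda^{r-i}b(f)$, the terms with $i\ge1$ contribute $O(t^{-1/2})\|\Psi\|_+$ to this expression. Also $B_\lambda^{*k}\Theta=0$. So we may replace it by $st^{-k}\ip{(\sqrt t\,y)^k\Psi,\Theta}$. Next,
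\[
\sqrt t\,y-a(e)=\sqrt t\,b(f)-\bigl(a(e)-\sqrt tB_\lambda\bigr).
\]
As $t/s\to0$ and $\rho_1\to0$, Lemma~\ref{lem:lower} allows us to replace $\sqrt t\,y$ by $a(e)$. We arrive at
\[
\kappa\ip{\Psi,\ad(e)^k\Theta}=\kappa\,n(n-1)\cdots(n-r)\,\ip{\Psi,\chi\otimes(\ket n\vee\Xi)}.
\]
By Lemma~\ref{lem:negl}, $\chi$ may be replaced by $G_\lambda\ph$. The rest of the proof of Lemma~\ref{lem:inter} is unchanged.
\end{proof}

\subsection{Examples: power laws and a model without limit}

Let $M=\mathbb R^3$, $\omega(p)=\sqrt{p^2+\mu^2}$ with $\mu\ge0$, and $\sT=\mathscr C_0^\infty(\mathbb R^3\smallsetminus\{0\})$.

\begin{cor}\label{cor:power}
Let $v=\omega^{(\gamma-1)/2}$ with $\gamma\ge0$, cut off to $\sigma_0\le|p|\le\sigma$. Let $\sigma_0\to0$ and $\sigma\to\infty$ at any relative rate. In scheme (II), for all matrices $A=A^*$ and $B$:
\begin{itemize}
\item $H_\alpha\to\hat H_\infty$ in norm if and only if $(m-1)\gamma<1$.
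\item Otherwise let $r=\lceil1/\gamma\rceil$. If $r\ne1/\gamma$, then $H_\alpha\to\hat H_r$ strongly. If $r=1/\gamma$, then $H_\alpha$ converges strongly to \eqref{eq:kerr} with $\kappa=(4\pi)^{-r}\gamma^{r+1}/(\gamma+1)$.
\end{itemize}
\end{cor}
\begin{proof}
Condition \eqref{eq:UV} holds because $\omega|g|^2=\omega^{\gamma-2}$ is locally integrable. If $\gamma=0$, then $t\sim4\pi\log\sigma$ and $\Sigma(t/2)\ge\sigma^{1/5}$, so every $\rho_k$ tends to zero. If $\gamma>0$, then
\[
t\sim\frac{4\pi\sigma^\gamma}{\gamma},\qquad s\sim\frac{4\pi\sigma^{\gamma+1}}{\gamma+1},\qquad\|\omega h\|^2\asymp\sigma^2t,\qquad\Sigma(\tau)\asymp\sigma t\quad(\tau\le t/2).
\]
Hence $\rho_k-\rho_1\asymp\sigma^{(k-1)\gamma-1}$ for $k\ge2$. Apply Theorems~\ref{thm:main} and \ref{thm:tower}; the sufficiency proofs also cover scalar $B$.
\end{proof}

Consider the rotating wave model $A=\sigma_z$, $B=\sigma_-$. For $\gamma<1$ its two renormalized spin states are the lower level with zero and with one bound boson. The excited level has become composite, as in the Lee model with vanishing wave function renormalization constant \cite{VAA}. For the constant form factor, $\gamma=1$, the limit is
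\[
-1+\frac{n(n-1)}{8\pi}+\dG(\omega)\qquad\text{on }\ell^2(\mathbb N_0)\otimes\FS .
\]
A term of this kind is familiar from the dispersive regime of the one-mode model; see, e.g., \cite{SBM}.

\begin{prop}[Failure of convergence]\label{prop:counter}
Let $\mu=2$, and let $B$ be the orthogonal sum of nilpotent Jordan blocks of sizes $2$ and $3$. There are $A=A^*$ and a tempered, locally square integrable $v$ with the following property. For the cutoffs $\omega\le\sigma$, the trace of $R_\alpha$ compressed to the five-dimensional space $\e^{B\ad(g_\alpha)}(\mathbb C^5\otimes\Omega)$ has no limit as $\sigma\to\infty$.
\end{prop}

This space does not depend on $Y_t$, so no other choice of the normalization restores convergence.

\begin{proof}
Let $\chi$ and $\ph$ be the unit eigenvectors of the two blocks, and $A=|\ph\rangle\langle\chi|+|\chi\rangle\langle\ph|$, so that $c=2$. Choose a radial $v$ such that $t(\sigma)\le\sigma^2$ for all $\sigma$, with equality along one sequence $\sigma\to\infty$. We can also arrange that $t(\sigma)\le\sqrt\sigma$ and $t(\sigma/2)\le t(\sigma)/4$ along a second sequence.

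Along the first, $\Sigma\le\sigma t$ gives $\rho_2\ge t/(2\sigma)\to\infty$, so $H_\alpha\to\hat H_1$. Along the second, $\Sigma(t/2)\ge\sigma t/8$ gives $\rho_2\le\rho_1+8t/\sigma\to0$, so $H_\alpha\to\hat H_\infty$ because $m'=2$.

By \eqref{eq:X}, the space in question has a basis asymptotic to $\chi\otimes\ket n$ ($n\le1$) and $\ph\otimes\ket n$ ($n\le2$). The first four vectors each contribute $2/3$ to both limits of the trace. The vector $\ph\otimes\ket2$ contributes $2/3$ along the first sequence and $1/2$ along the second.
\end{proof}

\section{Wave Function Renormalization for Bounded Interaction Operators}

Now $\cS$ is any Hilbert space, and $A=A^*$ and $B$ are bounded. We use \S\ref{sec:fock} with $\lambda=0$ in scheme (I), and put $z=a(e)/\sqrt t$. In the absence of a Jordan form we normalize by the Gram operator of the dressed vacua:
\[
Z_t=\sum_{n\ge0}\frac{t^n}{n!}B^{*n}B^n,\qquad T_\alpha=\e^{B\ad(g_\alpha)}Z_t^{-1/2},\qquad V_t\ph=T_\alpha(\ph\otimes\Omega).
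\]
For normal $B$ this is again the dressing of \cite{FHV}. The map $V_t$ is an isometry of $\cS$ onto the kernel of $D=a(e)-\sqrt tB$ in $\cS\otimes\FS(\mathbb Ce)$. Since $\ad(f)=\ad(Qf)+\ip{g_\alpha,f}z^*$, in the factorization $\FS=\FS(\mathbb Ce)\otimes\FS(e^\perp)$ we have
\begin{equation}\label{eq:T}
T_\alpha=\sum_{j\ge0}\frac1{j!}\,z^{*j}V_t\otimes\Gamma(Q)a(g_\alpha)^j .
\end{equation}
In this section $J_\alpha=V_t\otimes\Gamma(Q)$ and $A(t)=V_t^*AV_t$.

\begin{thm}[Renormalization for bounded operators]\label{thm:bounded}
\leavevmode
\begin{itemize}
\item[(i)] Every mollification has a subnet along which \eqref{eq:forms} holds on the algebraic tensor product of $\cS$ and $\Ffin$. Here $B_\infty$ is a bounded normal operator on a Hilbert space $\cS_\infty\supset\cS$, and $A_\infty=A_\infty^*$ commutes with $B_\infty$ and satisfies $\|A_\infty\|\le\|A\|$. The limit form is closable, and defines a self-adjoint operator $\ge-\|A\|$ on the renormalized Hilbert space.
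\item[(ii)] Let $\inf\omega>0$, and let $\|\chr_{\{\omega\le L\}}g_\alpha\|$ be bounded for each $L$. Suppose that $B$ is similar to an operator $B'$ with $B'^*B'\le B'B'^*$, for instance a normal one. Then, for every $A$,
\[
\bigl\|R_\alpha-J_\alpha\bigl(A(t)+\dG(\omega)+c\bigr)^{-1}J_\alpha^*\bigr\|\to0 .
\]
Consequently, $H_\alpha$ converges strongly if and only if $A(t)$ does, and it converges in norm if $A(t)$ does.
\end{itemize}
\end{thm}

\begin{proof}
(i) To a polynomial $P=\sum\ph_{jl}\bar\zeta^j\zeta^l$ with coefficients in $\cS$ associate the vector $P_t=\sum z^{*j}z^lV_t\ph_{jl}$. Since $[z,z^*]=1/t$ and $z^lV_t=B^lV_t$, the net $P_t$ is bounded, and
\[
(\bar\zeta P)_t=z^*P_t,\qquad(\zeta P)_t=BP_t=zP_t+O(1/t).
\]
By Tychonoff's theorem there is a subnet along which $\ip{P_t,P_t'}$ and $\ip{P_t,AP_t'}$ converge for all $P,P'$. The first limit defines $\cS_\infty$, by quotient and completion, and the second defines $A_\infty$. Let $B_\infty$ be multiplication by $\zeta$. The relations above show that $\|B_\infty\|\le\|B\|$ and that $B_\infty^*$ is multiplication by $\bar\zeta$. So $B_\infty$ is normal. It commutes with $A_\infty$ because $z$ commutes with $A$.

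Now \eqref{eq:T} gives the first limit in \eqref{eq:forms} and the contribution of $A$. The field energy is treated as in Proposition~\ref{prop:forms}. Under $U$ the limit is a restriction of a closed form, hence closable.

(ii) If $B^*B\le BB^*$, then
\[
\|D^*\Theta\|^2=\|D\Theta\|^2+\|\Theta\|^2+t\bigl(\|B^*\Theta\|^2-\|B\Theta\|^2\bigr)\ge\|\Theta\|^2 .
\]
So $D$ has a right inverse bounded uniformly in $t$, and this property survives a similarity. Hence $\|(1-V_tV_t^*)\Theta\|\le C\|D\Theta\|$. Since $D=b(e)$ and $\|\omega^{-1/2}e\|\to0$, \eqref{eq:b} gives
\begin{equation}\label{eq:gap}
\|(1-J_\alpha J_\alpha^*)\Psi\|=o(1)\|\Psi\|_+ .
\end{equation}

Let $C_t=V_t^*BV_t$, so that $zV_t=V_tC_t$. From $Dz^{*j}V_t=jt^{-1/2}z^{*(j-1)}V_t$ we obtain $z^{*j}V_t=V_tC_t^{*j}+O(t^{-1/2})$ in norm. Put $U_\alpha=\e^{C_t^*a(g_\alpha)}$. On $\cS\otimes\ran\Pi_L$ all series are finite, and $U_\alpha^{\pm1}$ preserve this space and are uniformly bounded on it. By \eqref{eq:T}, in norm on this space,
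\[
T_\alpha=J_\alpha U_\alpha+o(1),\qquad z^*T_\alpha=J_\alpha U_\alpha C_t^*+o(1).
\]
We use $b_pT_\alpha=T_\alpha a_p$, then $B=z-t^{-1/2}b(e)$, and then $U_\alpha(\dG(\omega)+C_t^*a(v_\alpha))=\dG(\omega)U_\alpha$. For unit vectors $\Phi\in\cS\otimes\ran\Pi_L$ this gives, uniformly,
\[
K(\Psi,T_\alpha\Phi)=\ip{\Psi,T_\alpha\dG(\omega)\Phi}+\ip{B\Psi,T_\alpha a(v_\alpha)\Phi}=\ip{\Psi,J_\alpha\dG(\omega)U_\alpha\Phi}+o(1)\|\Psi\|_+ .
\]
Moreover $AJ_\alpha-J_\alpha A(t)=(1-J_\alpha J_\alpha^*)AJ_\alpha$ is controlled by \eqref{eq:gap}. Thus \eqref{eq:weak} yields \eqref{eq:unif} with $R=(A(t)+\dG(\omega)+c)^{-1}$.

As in \eqref{eq:pull}, $a_pJ_\alpha^*\Psi=J_\alpha^*(b_p-e(p)b(e))\Psi$. Hence $L\|(1-\Pi_L)J_\alpha^*\Psi\|^2\le(1+o(1))K(\Psi)$. With \eqref{eq:gap} this gives \eqref{eq:tight}, and the norm estimate follows as before. It shows that convergence of $A(t)$ implies that of $H_\alpha$. For the converse, apply it to $\cS\otimes\Omega$.
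\end{proof}

For example, suppose $B$ has an orthonormal basis of eigenvectors, with eigenprojections $P_\lambda$. Then $P_\lambda A(t)P_{\lambda'}=\e^{t(\bar\lambda\lambda'-|\lambda|^2/2-|\lambda'|^2/2)}P_\lambda AP_{\lambda'}$. So $A(t)\to\sum_\lambda P_\lambda AP_\lambda$ strongly for every bounded $A$.

\begin{rem}[Subnets are needed in (i)]
Let $B\delta_j=w_j\delta_{j+1}$ on $\ell^2(\mathbb N_0)$, and put
\[
Z(t)=\ip{\delta_0,Z_t\delta_0}=\sum_n\frac{t^n}{n!}(w_0\cdots w_{n-1})^2.
\]
Then $\|T_\alpha(\delta_0\otimes f)\|^2=\|f\|^2+|\ip{g_\alpha,f}|^2Z'(t)/Z(t)$. If the weights alternate between $1$ and $2$ on sufficiently long intervals, $t^{-1}\log Z(t)$ has the limit points $1$ and $4$. Hence $Z'/Z$ has no limit.
\end{rem}

\appendix

\section{The Energy of Bound Bosons}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
All functions below lie in $\fk$, so $b(f)=a(f)-\ip{f,h}B_\lambda$. All operators involved commute, apart from $N$, and identities are read sector by sector. We use that $(N+1)^{-j/2}a(f_1)\cdots a(f_j)$ has norm at most $C\prod\|f_i\|$.

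Take first $f=\rho_0\,\omega(1+\omega)^{-1}h$. Then $B_\lambda=a(f)-b(f)$ and $\|f\|^2+\|\omega^{-1/2}f\|^2=\rho_0$. With \eqref{eq:b}, this is the first bound.

For $k=1$ take $f=(1-\rho_1)^{-1}\omega(1+\omega)^{-1}e$. Then $\ip{f,e}=1$, and the claim follows from
\[
a(e)-\sqrt tB_\lambda=a(e-f)+b(f),\qquad\|e-f\|^2\le2\rho_1,\qquad\|\omega^{-1/2}f\|^2\le4\rho_1 .
\]

For $k\ge2$ we pass from $B_\lambda$ to $a(e)/\sqrt t$ in dyadic steps. Choose $\ell$ such that $\tau_j=2^{j-\ell}t/4$ satisfies $\tau_0\in[1,2)$. For $0\le j\le\ell$ put
\[
L_j=\omega^*(\tau_j),\qquad s_j=\ip{h,\min(\omega,L_j)h}=\tau_jL_j+\Sigma(\tau_j),\qquad f_j=\min(\omega,L_j)h/s_j .
\]
Then, for all $i$ and $j$,
\begin{equation}\label{eq:fj}
\ip{f_j,h}=1,\qquad\|f_j\|^2\le\frac{L_j}{s_j}\le\frac1{\tau_j},\qquad\int\frac{|f_i||f_j|}{\omega}\,\mathrm dp\le\frac1{s_i}.
\end{equation}
Since $s_j\ge\Sigma(\tau)$ on $[\tau_j,2\tau_j]$, comparison with the integral in Definition~\ref{def:rho} gives
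\begin{equation}\label{eq:sum}
t^k\sum_{j=0}^\ell\frac{\tau_j^{1-k}}{s_j}\le3^k\rho_k .
\end{equation}

Let $y_j=a(f_j)$ and $y_{-1}=B_\lambda$. Put $q_j=\sum_{i<k}y_j^iy_{j-1}^{k-1-i}$ for $j\le\ell$, and $q_{\ell+1}=0$. Then $y_j^k-y_{j-1}^k=q_j(y_j-y_{j-1})$ and $y_j-B_\lambda=b(f_j)$. Summation by parts gives
\[
y_\ell^k-B_\lambda^k=\sum_{j=0}^\ell(q_j-q_{j+1})\,b(f_j).
\]
By \eqref{eq:fj}, $\|(N+1)^{-(k-1)/2}q_j\|\le C\tau_j^{-(k-1)/2}$. Apply the first inequality in \eqref{eq:b} to each term, and the second to the sum. This yields
\[
\bigl\|(N+1)^{-(k-1)/2}(y_\ell^k-B_\lambda^k)\Psi\bigr\|^2
\le CK(\Psi)\sum_{i\le j}\frac{(\tau_i\tau_j)^{-(k-1)/2}}{s_i}
\le Ct^{-k}\rho_kK(\Psi),
\]
where we summed the geometric series in $j$ and used \eqref{eq:sum}.

It remains to estimate $a(e)^k-(\sqrt t\,y_\ell)^k$. This is a homogeneous polynomial of degree $k-1$ in $a(e)$ and $a(\sqrt tf_\ell)$, where $\|\sqrt tf_\ell\|\le2$, multiplied by
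\[
a(e)-\sqrt t\,y_\ell=\bigl(a(e)-\sqrt tB_\lambda\bigr)-\sqrt t\,b(f_\ell).
\]
The first summand is covered by the case $k=1$. For the second, $t\|\omega^{-1/2}f_\ell\|^2\le t/s_\ell\le C\rho_k$ by \eqref{eq:fj} and \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
We first replace $(\fk,\omega,h)$ by $(L^2(0,t),\omega^*,1)$. Let $d=n-k$ and $0<\eps\le\frac12$. Let $F$ be non-decreasing and Lipschitz, with $F(0)=0$ and $F=1$ on $[\eps t,t]$. For $x\in(0,t)^l$, let $u_l(x)$ be the value of $F$ at the $(d+1)$-th largest coordinate of $x$, with $u_l=0$ for $l\le d$. Choose $\ph_0=\ph,\ph_1,\dots,\ph_{k-1}$ with $B_\lambda\ph_j=\ph_{j-1}$, and set
\[
X=\sqrt{n!}\,t^{-n/2}\sum_{l=d+1}^n\ph_{n-l}\otimes\frac{u_l}{\sqrt{l!}} .
\]
We have $0\le u_l\le1$, and $u_n=1$ outside a set of measure at most $n\eps t^n$. Hence
\begin{equation}\label{eq:close}
\|X-\ph\otimes\ket n\|^2\le C(\eps+1/t),\qquad\|B_\lambda X\|\le Ct^{-1/2}.
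\end{equation}

The $l$-boson component of $(a_\tau-B_\lambda)X$ vanishes unless $d\le l<n$. In that case it equals
\[
\sqrt{n!/l!}\;t^{-n/2}\,\ph_{n-l-1}\otimes\bigl(u_{l+1}(\tau,\cdot)-u_l\bigr),\qquad\text{and}\qquad 0\le u_{l+1}(\tau,x)-u_l(x)\le\bigl(F(\tau)-u_l(x)\bigr)_+ .
\]
For $d<l<n$, the $(d+1)$-th largest coordinate $\theta$ has density at most $Ct^d(1+\theta)^{k-2}$ under Lebesgue measure on $(0,t)^l$. Therefore
\[
K(X)\le Ct^{-k}\int_0^t\omega^*(\tau)\Bigl[F(\tau)^2+\int_0^\tau(1+\theta)^{k-2}\bigl(F(\tau)-F(\theta)\bigr)^2\mathrm d\theta\Bigr]\mathrm d\tau .
\]
The bracket is controlled by Hardy's inequality. With $G=F(\tau)-F$, integration by parts gives
\[
G(0)^2+(k-1)\int_0^\tau(1+\theta)^{k-2}G^2=2\int_0^\tau(1+\theta)^{k-1}GF'\le\frac12\int_0^\tau(1+\theta)^{k-2}G^2+2\int_0^\tau(1+\theta)^kF'^2 .
\]
So the bracket is at most $4\int_0^\tau(1+\theta)^kF'^2$, and by Fubini's theorem
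\[
K(X)\le Ct^{-k}\int_0^{\eps t}(1+\theta)^k\Sigma(\theta)F'(\theta)^2\,\mathrm d\theta .
\]
Choose $F'$ proportional to $(1+\theta)^{-k}\Sigma(\theta)^{-1}$ on $(0,\eps t)$. Then $K(X)\le C/I$, where
\[
I=t^k\int_0^{\eps t}\frac{\mathrm d\theta}{(1+\theta)^k\Sigma(\theta)}\ge\rho_k-\rho_1-\eps^{-k}\beta,\qquad\beta=\frac t{\Sigma(t/2)} .
\]
Since $4\rho_1\ge(1+\omega^*(3t/4))^{-1}$ and $\Sigma(t/2)\ge\omega^*(3t/4)\,t/4$, we have $\beta\to0$. Take $\eps=\beta^{1/(2k)}$. Then $\eps\to0$ and $I\ge\rho_k-o(1)$.

To return to $\fk$, let $\pi:L^2(0,t)\to\fk$ be the adjoint of the isometry $u(\omega)h\mapsto u\circ\omega^*$, defined on the cyclic subspace of $h$. It is a contraction that intertwines $\omega^*$ with $\omega$ and maps $1$ to $h$. Put $X_\alpha=\Gamma(\pi)X$, which is an approximant by \eqref{eq:close}. The function $p\mapsto(a_p-h(p)B_\lambda)X_\alpha$ is the image of $\tau\mapsto(a_\tau-B_\lambda)X$ under $\pi\otimes\Gamma(\pi)$. As $g_\alpha-h$ is supported away from the modes of $\fk$, we conclude that
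\[
K(X_\alpha)\le K(X)+\|\omega^{1/2}(g_\alpha-h)\|^2\|B_\lambda X\|^2\le C/\rho_k+o(1).\qedhere
\]
\end{proof}

\end{document}
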